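# List Capacities and the Probability of Error Above Capacity for Binary Channels with Causal Adversaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study communication against a jammer who sees a binary codeword as it is sent and may flip a $p$-fraction of its bits. The capacity of this channel is known. We ask what can be achieved above it.

- We determine the capacity for every fixed list size. A constant list size attains the Shannon capacity $1-H(p)$, and a list of size $2k$ gives no higher rate than one of size $2k-1$.
- We determine the optimal probability of correct decoding, at all but finitely many rates, when the jammer has an arbitrarily small linear look-ahead. Below $1-H(p)$ it is the reciprocal of an odd integer, and at capacity it falls from $1$ to at most $1/3$.
- We show that this fall disappears when the jammer is causal. For $0.0804\lesssim p\le 1/4$, every fixed error probability permits a rate above capacity, so the strong converse fails. Every fixed error probability also permits a positive rate for some $p>1/4$.

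**Index terms:** channel coding, arbitrarily varying channels, jamming, list decoding, strong converse.

## I. Introduction

Alice sends Bob a message using $n$ bits. A jammer, Calvin, watches these bits and may flip up to $pn$ of them. He is *causal* if he must decide on each bit before seeing the next. Alice may use private randomness, but she shares none with Bob.

Dey, Jaggi, Langberg and Sarwate [1] bounded the capacity of this channel with their "babble-and-push" attack, and Chen, Jaggi and Langberg [2] showed that the bound is tight. At distance $\varepsilon$ above capacity, the analysis in [1] guarantees an error probability of only $\varepsilon^{O(1/\varepsilon)}$. This leaves open whether capacity is a barrier for a receiver who accepts a small constant error probability, or who accepts a short list of messages. These two questions are the subject of this paper.

### A. Previous and related work

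**Causal adversaries.** The first upper bounds appear in [3], and the capacity follows from [1], [2]. Larger alphabets, general channels and power constraints are treated in [4], [5], [6]; see also the monograph [7]. These works concern unique decoding with vanishing error. It is remarked in [2] that a small linear look-ahead changes the capacity only slightly.

**Coding theory model.** Against an adversary who knows the whole codeword, Blinovsky [8] found the largest $p$ that permits positive rate with list size $L$; see also [9]. He also showed that no fixed list size attains $1-H(p)$. The capacity in that model is unknown for every fixed $L$.

**Arbitrarily varying channels.** For oblivious jammers, decoders that test a candidate for independence from its competitors are due to Csiszár and Narayan [10]. List versions appear in [11], [12], [13].

### B. Main results

Let $\pi_k=\binom{2k}{k}4^{-k}$, and let $\tau_L=(1-\pi_{\lceil L/2\rceil})/2$ be Blinovsky's threshold. Thus $\tau_1=\tau_2=1/4$ and $\tau_3=\tau_4=5/16$. Let $p_L$ be the unique root in $(0,\tau_L)$ of
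$$x^{\tau_L}(1-x)^{1-\tau_L}=1/2 .$$
For example, $p_1\simeq0.0804$ and $p_3\simeq0.159$. For $0<p<1/2$, define
$$
C_L(p)=\begin{cases}1-H(p), & p\le p_L,\\[2pt] (\tau_L-p)\log\frac{1-p_L}{p_L}, & p_L\le p\le\tau_L,\\[2pt] 0,& p\ge \tau_L.\end{cases}
$$

**Theorem 1.** *For every $L\ge1$, the capacity of the binary causal adversary channel with list size $L$ is $C_L(p)$.*

The case $L=1$ is the result of [1], [2]. Since $p_L\to1/2$, every $p<1/2$ has a finite list size that attains $1-H(p)$.

Calvin has *look-ahead* $\lambda$ if he also sees the next $\lambda n$ bits. Let $P_n(p,R,L,\lambda)$ be the best success probability that a rate-$R$ code with list size $L$ can guarantee against him.

**Theorem 2.** *Let $0<R<1-H(p)$ be different from all the numbers $C_j(p)$. Let $m$ be the least integer with $C_m(p)>R$; it is odd. There is $\lambda_0>0$ such that, for all $0<\lambda\le\lambda_0$ and all $L$,*
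$$\lim_{n\to\infty}P_n(p,R,L,\lambda)=\min\{1,L/m\}.$$
*The upper bound holds for every $\lambda>0$, and the lower bound also holds for $\lambda=0$.*

For $R>1-H(p)$ the limit is $0$, by the strong converse for the binary symmetric channel. As an illustration, take $p=0.15$, $L=1$ and small look-ahead. The optimal success probability is $1$ below rate $0.352$, then $1/3$ up to rate $0.390$, and then $0$.

The assumption $\lambda>0$ cannot be dropped.

**Theorem 3.** *Let $p_1<p\le1/4$. There is $c_p>0$ such that every $\varepsilon\in(0,1/2)$ has a $g\ge c_p\varepsilon^{256}$ with*
$$\liminf_{n\to\infty}P_n\big(p+g,\;C_1(p)+g,\;1,\;0\big)\ge1-\varepsilon .$$

So for $p\le 1/4$, the causal channel has a strong converse exactly when $p\le p_1$. Taking $p=1/4$ gives positive rate beyond the Plotkin point.

### C. Techniques and Proof Overview

The upper bounds use the attack of [1] with $m$ codewords. After babbling, Calvin draws $m-1$ impostors and sends the majority of all $m$ words. To make the cost of this attack concentrate, we condition the words on a common summary of bounded size. The summary combines the pinning argument of [14], [15] with iterated conditional laws, as in [16]. With look-ahead, Calvin can make his impostors share Alice's summary.

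The lower bounds use codes with fresh randomness in each chunk, as in [2]. For lists, different candidates may become identifiable at different times. Bob therefore selects them in order, conditioning on those already selected. A Plotkin-type inequality with an information penalty (Lemma 4) shows that Calvin gains nothing by staggering his impostors.

For Theorem 3, Alice ends her codeword with a simplex codeword for one of constantly many *colors*. Words of different colors then have relative distance slightly above $1/2$. She computes the color by repeated hashing, in a way that a causal adversary cannot imitate. Repeated hashing to shorten a tag comes from the authentication protocols of [17], [18]. Here it is run at many time scales, because Calvin chooses when to reveal his impostor.

## II. Model and preliminaries

Bits are written as $\pm1$, logarithms are binary, and $d_H$ is Hamming distance. For vectors of equal length, $\hat H(\mathbf x\mid \mathbf z_1,\dots,\mathbf z_k)$ is the conditional entropy under their joint empirical distribution.

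The message $U$ is uniform on a set of size $\lceil2^{nR}\rceil$. A code consists of a random map from messages to $\{\pm1\}^n$ and a possibly random map $\Psi$ from received words to sets of at most $L$ messages. An adversary with look-ahead $\lambda$ chooses output $i$ from the first $i+\lfloor\lambda n\rfloor$ inputs and his private randomness. He never flips more than $pn$ bits.

The quantity $P_n(p,R,L,\lambda)$ is the supremum over codes of the infimum over adversaries of $\Pr[U\in\Psi(Y)]$. The capacity with list size $L$ is the supremum of the rates with $\limsup_n P_n(p,R,L,0)=1$. Our codes work for each individual message, even if Calvin knows it. Our attacks do not use the message.

Let $S_r$ be a sum of $r$ independent fair signs. The standard identity $\mathbb E|S_r|=r\pi_{\lfloor r/2\rfloor}$ gives
$$\tau_{m-1}=\tfrac12\big(1-\mathbb E|S_m|/m\big).\tag{1}$$

For $q\in(0,1/2)$, put $\mu=1/\log\frac{1-q}{q}$ and $\rho=q+\mu(1-H(q))$. Strict convexity of $1-H$ gives
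$$e+\mu(1-H(e))\ge\rho\qquad(0\le e\le1),\tag{2}$$
with equality only at $e=q$. Since $\rho=\mu(1+\log(1-q))$, we have $\rho\le\tau_L$ for $q\le p_L$, with equality at $q=p_L$. Hence, for $p<\tau_L$ and $q=\min\{p,p_L\}$,
$$C_L(p)=\frac{\rho-p}{\mu}=t(1-H(q)),\quad\text{where } tq+(1-t)\tau_L=p,\ \ t\in(0,1].\tag{3}$$

The following lemma is proved in the Appendix.

**Lemma 4.** *Let $m$ be even and $0\le\kappa\le m$. Let $\mu>0$ and $\rho\le\tau_{m-1}$ satisfy (2). Suppose that signs $X_1,\dots,X_m,Y$ satisfy*
$$H(X_i\mid X_1,\dots,X_{\min\{i-1,\kappa\}})=1\quad\text{for all } i.\tag{4}$$
*Then*
$$\sum_{i=1}^m\Pr[X_i\ne Y]+\mu\sum_{i>\kappa}\big(1-H(X_i\mid Y,X_1,\dots,X_\kappa)\big)\ge m\rho.\tag{5}$$

## III. Upper bounds

**Proposition 5.** *Let $m\ge2$ and $R>C_{m-1}(p)$. Then*

1. $\limsup_n P_n(p,R,m-1,0)<1$;
2. $\limsup_n P_n(p,R,L,\lambda)\le L/m$ *for all $L$ and all $\lambda>0$.*

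Write $\tau=\tau_{m-1}$. By (3) and continuity, there are $t\in(0,1)$, $q\in(0,1/2)$ and $\delta>0$ with
$$t(1-H(q))<R,\qquad tq+(1-t)\tau+3\delta<p .$$
Fix a code, and let $X$ be Alice's codeword. Calvin acts as follows, stopping if his budget runs out.

- **("Babble")** He flips each of the first $n_0=\lfloor tn\rfloor$ bits independently with probability $q$. Call the resulting prefix $V$.
- **("Push")** At each later position he sends the majority of Alice's bit and the bits of $m-1$ impostor words. Ties are broken by fair coins.

It remains to choose the impostors. Let $X^{[0]}$ be the first $n_0$ bits of $X$. Split the rest into $k$ nearly equal blocks $X^{[1]},\dots,X^{[k]}$, where $k=\lceil2/\lambda\rceil$ in part 2 and $k=1$ in part 1. A *summary* is a tuple $G=(G_0,\dots,G_k)$ in which $G_r$ is a function of $(V,X^{[\le r]})$.

**Claim 6.** *For each $\eta>0$ there is $\Gamma=\Gamma(\eta,k)$ such that every code has a summary with at most $\Gamma$ values and the following properties.*

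*(a) The average of $I(X_i;X_{i'}\mid V,G)$ over $i,i'>n_0$ is at most $\eta$.*

*(b) For $r<k$, consider the conditional laws of $G_{>r}$ given $(V,X^{[\le r]})$. Any two of them that go with the same value of $G_r$ are within $\eta/k$ in total variation.*

*Proof.* Any summary can be refined to satisfy (b). For $r=k-1,\dots,0$, partition the simplex of laws of $G_{>r}$ into finitely many cells of diameter at most $\eta/k$. Append to $G_r$ the index of the cell containing the conditional law.

Start from the constant summary and refine it. If (a) fails, some $i'$ makes the average over $i$ of $I(X_i;X_{i'}\mid V,G)$ exceed $\eta$. Append $X_{i'}$ to the component for its block, and refine again. This lowers the average of $H(X_i\mid V,G)$ by more than $\eta$, so it happens at most $1/\eta$ times. At each step the number of values is bounded in terms of $\eta$ and $k$. ∎

In the *ideal experiment* we draw $(V,G)$, and then draw $m$ independent pairs $(U^{(j)},X^{(j)})$ from the law of $(U,X)$ given $(V,G)$. The word $Y$ consists of $V$ followed by the majority of the $m$ suffixes. Let $\mathcal E$ be the event that the $m$ messages are distinct and all $m$ words are within distance $pn$ of $Y$.

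**Claim 7.** *In the ideal experiment, $\Pr[\mathcal E^c]\le m\sqrt{m\eta}/\delta^2+o(1)$, uniformly over codes.*

*Proof.* The probability that $U^{(1)}=U^{(2)}$ is at most the best probability of guessing $U$ from $(V,G)$. Outside an event of probability $o(1)$, the babble pattern is one of probability at most $2^{-n_0H(q)+o(n)}$. Summing over the values of $(V,G)$ bounds the guessing probability by
$$o(1)+\Gamma\,2^{n_0}2^{-nR}2^{-n_0H(q)+o(n)}=o(1).$$

Each word has the true joint law with $V$. Its prefix distance to $Y$ is therefore at most $(tq+\delta)n$ with probability $1-o(1)$.

Now condition on $(V,G)$. At each suffix position the $m$ bits are i.i.d. Their expected absolute sum is at least $\mathbb E|S_m|$. To see this, write a biased sign as a mixture of a constant sign and a fair sign. If $i$ of the signs are constant, the expected absolute sum is $\mathbb E|i+S_{m-i}|$. This is at least $\mathbb E|S_i+S_{m-i}|$, because $s\mapsto \mathbb E|s+S_{m-i}|$ is even and convex. By symmetry and (1), each word thus disagrees with $Y$ at this position with probability at most $\tau$.

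The columns of $m$ bits at two positions have $m$ times the mutual information of a single pair of bits. By Pinsker's inequality, Jensen's inequality and (a), the expected conditional variance of a word's suffix distance is at most $n+n^2\sqrt{m\eta}$. Chebyshev's inequality and a union bound over the $m$ words finish the proof. ∎

Whenever the $m$ pairs are exchangeable jointly with $Y$, a list of size $L$ satisfies
$$\Pr[U^{(1)}\in\Psi(Y),\ \mathcal E]\le (L/m)\Pr[\mathcal E].\tag{6}$$
On $\mathcal E$, Calvin's budget does not run out.

*Proof of part 1.* Calvin draws the impostors independently from the law of $(U,X)$ given $V$. This attack is causal, and the $m$ pairs are exchangeable.

Choose $\eta$ so that $\mathcal E$ has ideal probability at least $3/4$ for large $n$. Let $\gamma(V,G)$ be its ideal conditional probability. Restricting to the event that all $m$ words have the same summary gives, in the real attack,
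$$\Pr[\mathcal E]\ge\mathbb E\big[\Pr(G\mid V)^{m-1}\gamma(V,G)\big]\ge\tfrac12(4\Gamma)^{1-m}.$$
The last step holds because $\Pr(G\mid V)<1/(4\Gamma)$ has probability at most $1/4$. By (6), Bob fails with probability at least $\Pr[\mathcal E]/m$. ∎

*Proof of part 2.* Calvin knows $G_0$ at time $n_0$. By look-ahead, he knows $G_r$ at the start of block $r\ge1$. He extends each impostor independently, drawing its block $r$ from the law of $X^{[r]}$ given $V$, $G_{\le r}$ and that impostor's earlier blocks. If this condition has probability zero, he draws arbitrarily. For the analysis, give each impostor a message drawn from the law of $U$ given $V$ and its word.

In both this attack and the ideal experiment, the impostors are i.i.d. and independent of Alice's pair, given $(V,G)$. The only difference is that the ideal rule for block $r$ also conditions on $G_{>r}$.

Under the true law, the expected total variation between the two rules measures the conditional dependence of $X^{[r]}$ and $G_{>r}$. It equals the expected total variation between
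$$\mathrm{Law}(G_{>r}\mid V,X^{[\le r]})\quad\text{and}\quad\mathrm{Law}(G_{>r}\mid V,X^{[<r]},G_{\le r}).$$
The second law is a mixture of laws of the first kind with the same $G_r$. By (b) the distance is at most $\eta/k$, and it is zero for $r=k$.

Summing over blocks and impostors, the two experiments are within $m\eta$ in total variation. By (6), Bob succeeds with probability at most
$$L/m+m\sqrt{m\eta}/\delta^2+m\eta+o(1).$$
Let $\eta\to0$. ∎

## IV. Lower bounds, and proofs of Theorems 1 and 2

### A. The code

Divide the block into $N=\Theta(\log n)$ *chunks* of length $\ell\ge n/(2N)$, followed by a *tail* of length $n-N\ell$. Let $b=\lceil\log^2n\rceil$.

A *path* is a tuple $w=(u,s_1,\dots,s_{N+1})$ consisting of a message and seeds $s_j\in\{0,1\}^b$. Its $j$th chunk $\mathbf x_j(w)$ depends only on $(u,s_1,\dots,s_j)$. Alice draws her seeds independently and uniformly. We call her path $w^*$, and write $\mathbf y_j$ for chunk $j$ of the received word $y$.

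For distinct messages $u_1,\dots,u_k$, let $\Lambda^\sigma_j(y;u_1,\dots,u_k)$ be the set of other messages $u$ for which some paths $w,w_1,\dots,w_k$ of $u,u_1,\dots,u_k$ satisfy
$$\ell\sum_{i\le j}\Big(1-\hat H\big(\mathbf x_i(w)\mid \mathbf y_i,\mathbf x_i(w_1),\dots,\mathbf x_i(w_k)\big)\Big)\ge(R+\sigma)n .$$
This set grows with $j$, is empty for $j\le0$, and depends on $y$ only through $\mathbf y_1,\dots,\mathbf y_j$.

**Lemma 8.** *Fix $R\in(0,1)$, $L$, $\eta>0$ and finitely many values $\sigma>0$. For large $n$ there is a rate-$R$ code with the following properties.*

*(a) Every set $\Lambda^\sigma_j(y;u_1,\dots,u_k)$ with $k<L$ has size at most $B_\sigma=\lceil2(L+2)/\sigma\rceil$.*

*(b) Fix distinct messages $u,u_1,\dots,u_k$ with $0\le k\le L$, and seeds $s_1,\dots,s_{j-1}$. At most $n$ values of $s_j$ give*
$$\hat H\big(\mathbf x_j(u,s_1,\dots,s_j)\mid\mathbf x_j(w_1),\dots,\mathbf x_j(w_k)\big)<1-\eta$$
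*for some paths $w_i$ of the messages $u_i$.*

*(c) For each $u$ and $j$, every word of length $\ell$ is within distance $3\ell/8$ of $\mathbf x_j(u,s_1,\dots,s_j)$ for at most $32$ tuples $(s_1,\dots,s_j)$.*

*Proof.* Take $2\lceil2^{nR}\rceil$ messages, and choose all chunks independently and uniformly. Each message has $2^{o(\ell)}$ paths.

For (a), fix $y$ and the chunks of $u_1,\dots,u_k$. By the method of types, each other message lies in $\Lambda^\sigma_N$ with probability at most $2^{-(R+\sigma)n+o(n)}$, independently. So $B_\sigma$ messages lie in it with probability at most $2^{-\sigma nB_\sigma/2}\le2^{-(L+2)n}$. There are at most $L2^{Ln}$ choices of $y,u_1,\dots,u_k$.

For (b), fix the chunks of $u_1,\dots,u_k$. Each $s_j$ is bad with probability at most $2^{-\eta\ell/2}$, independently. So $n$ of them are bad with probability at most $2^{(b-\eta\ell/2)n}$. This survives a union bound over $2^{O(n)}$ choices.

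For (c), call a message *regular* if, for every $j$, its $j$th chunks for distinct seed tuples have inner product at most $\ell/32$. By Hoeffding's inequality, a message is regular with probability $1-o(1)$. With high probability we may therefore keep $\lceil 2^{nR}\rceil$ regular messages and discard the rest. If $M$ chunks of a regular message have inner product at least $\ell/4$ with one word, Cauchy–Schwarz gives $(M/4)^2\le M+M^2/32$. Hence $M\le32$. ∎

Let $d=\lceil\lambda n/\ell\rceil$.

**Claim 9.** *Against any adversary with look-ahead $\lambda$, the following holds with probability $1-o(1)$. Let $j\le N$ and $0\le k\le L$. Let $w_1,\dots,w_k$ be paths whose messages differ from Alice's and satisfy $u_i\in\Lambda^\sigma_{j-d-1}(y;u_1,\dots,u_{i-1})$ for all $i$. Then*
$$\hat H\big(\mathbf x_j(w^*)\mid\mathbf x_j(w_1),\dots,\mathbf x_j(w_k)\big)\ge1-\eta.$$

*Proof.* For each $j$ there are at most $(L+1)B_\sigma^L$ such tuples of messages. They are determined by $\mathbf y_1,\dots,\mathbf y_{j-d-1}$. Alice's seed $s_j$ is independent of these chunks and of her earlier seeds. By Lemma 8(b), the failure probability is at most $N(L+1)B_\sigma^Ln2^{-b}=o(1)$. ∎

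### B. The decoder

**Proposition 10.** *If $L$ is odd and $0<R<C_L(p)$, then $P_n(p,R,L,\lambda)\to1$ for all sufficiently small $\lambda\ge0$.*

*Proof.* Put $m=L+1$, and take $\mu,\rho$ from (3), so that $p+\mu R<\rho$. Choose $\sigma>0$ and $\lambda_0\in(0,1/m)$ with
$$p+\mu(R+\sigma)<(1-m\lambda_0)(\rho-\sigma),\tag{7}$$
and let $\lambda\le\lambda_0$. By Lemma 4 and compactness, there is $\eta>0$ such that, if the entropies in (4) are at least $1-\eta$, the left side of (5) is at least $m(\rho-\sigma)$. Use Lemma 8 with $N=\lceil\log n\rceil$, $\ell=\lfloor n/N\rfloor$ and a constant tail.

Bob works in stages $k=1,\dots,L$. Suppose he has selected paths $w_1,\dots,w_{k-1}$ with times $t_1,\dots,t_{k-1}$. Let $\mathbf z^k_j$ be the collection of chunks $\mathbf x_j(w_i)$ with $i<k$ and $t_i+d<j$. A path $w$ is *eligible* at stage $k$ if

- its message has not been selected;
- its codeword is within distance $pn$ of $y$;
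- $\hat H(\mathbf x_j(w)\mid\mathbf z^k_j)\ge1-\eta$ for all $j$.

Its *time* at stage $k$ is the first $j$ for which
$$\ell\sum_{i\le j}\big(1-\hat H(\mathbf x_i(w)\mid\mathbf y_i,\mathbf z^k_i)\big)\ge(R+\sigma)n,\tag{8}$$
or $N+1$ if there is none. Bob selects an eligible path $w_k$ of least time $t_k$, and stops if there is none. He outputs the selected messages.

The times do not decrease. Indeed, a path eligible at stage $k+1$ was eligible at stage $k$, so its time at stage $k$ was at least $t_k$. The summands in (8) for the two stages agree for $i\le t_k$, so its time at stage $k+1$ is also at least $t_k$.

Thus $\mathbf z^k_j$ always comes from an initial segment of the selected paths. Conditioning reduces entropy, so the messages $u_i$ in that segment satisfy $u_i\in\Lambda^\sigma_{j-d-1}(y;u_1,\dots,u_{i-1})$.

Assume the event of Claim 9, and suppose that Alice's message is never selected. Then $w^*$ is eligible at every stage, including a hypothetical stage $m=L+1$. Put $w_m=w^*$, and let $t_m$ be its time at that stage. As above, $t_1\le\dots\le t_m$.

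Discard every chunk $j$ with $t_i\le j\le t_i+d$ for some $i$. For each remaining $j$, there is $\kappa$ such that $t_i+d<j$ for $i\le\kappa$ and $t_i>j$ for $i>\kappa$. Consider the joint empirical distribution of $\mathbf x_j(w_1),\dots,\mathbf x_j(w_m),\mathbf y_j$. By eligibility, its entropies in (4) are at least $1-\eta$. So the left side of (5) is at least $m(\rho-\sigma)$.

Multiply by $\ell$ and sum over the remaining chunks. The distance terms of each path total at most $pn$. The information terms of $w_i$ are summands of (8) from before time $t_i$, so they total less than $(R+\sigma)n$. Therefore
$$m\big(p+\mu(R+\sigma)\big)n\ge\big(N-m(d+1)\big)\,\ell\, m(\rho-\sigma).$$
Since $N\ell/n\to1$ and $d/N\to\lambda$, this contradicts (7) for large $n$. ∎

*Proof of Theorem 1.* The upper bound is part 1 of Proposition 5, with $m=L+1$. The lower bound is Proposition 10, together with $C_{2k}=C_{2k-1}$. ∎

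*Proof of Theorem 2.* By Proposition 10, Bob can find a list of size $m$ that contains the message with probability $1-o(1)$. If $L<m$, he outputs $L$ of its entries at random. For the upper bound we may assume $m>1$. Then $R>C_{m-1}(p)$, and part 2 of Proposition 5 applies. ∎

## V. Proof of Theorem 3

Here $L=1$ and $\lambda=d=0$. Take $q=p_1$ in (2), so that $\rho=1/4$ and $\mu<1/2$. Write $C=C_1(p)$. Then $p+\mu C=1/4$ and $C<1-H(p_1)$.

We first fix constants that depend only on $p$. Choose $\theta\le 1/2$, a power of $1/2$, and a number $f_0$ with
$$C/(1-\theta)<f_0<1-H(p_1).$$
By the equality case of (2), there is $\Delta\in(0,\theta/16]$ such that
$$e+\mu(1-H(e))\ge\tfrac14+\Delta\quad\text{whenever } 1-H(e)\le f_0.\tag{9}$$
Choose $\alpha\in(0,\Delta/2]$ with $(C+\alpha)/((1-\theta)(1-\alpha))<f_0$. Put $\sigma=\theta/1000$ and $B=B_\sigma$.

Now set
$$b_0=\lceil\log(B/\varepsilon)\rceil+29,\qquad K=2^{256b_0},\qquad g=\frac{\alpha}{12K},\qquad R=C+g .$$
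Then $g\ge c_p\varepsilon^{256}$ for a suitable $c_p>0$. Let
$$k^*=\lceil\log\log n\rceil,\qquad N=2^{k^*+7}/\theta,\qquad\ell=\lfloor(1-\alpha)n/N\rfloor .$$
Use Lemma 8 with the two margins $\sigma$ and $g$, and with $\eta=1-H(1/2-g)$.

### A. Colors

Call the last $\theta N$ chunks the *hashing period*. For $0\le k\le k^*$, split it into $2^{k+7}$ equal *level-$k$ intervals*, and let $b_k=2^kb_0$.

A path assigns to each level-$k$ interval $I$ a key, a record and a tag, defined from level $k^*$ down to level $0$.

- The *key* is an element of $\mathbb F_{2^{b_k}}$. It is read from the seed $s_{j+1}$, where $j$ is the last chunk of $I$. Different levels use disjoint bits, which is possible since $\sum_kb_k\le b$ for large $n$.
- The *record* is the message if $k=k^*$. Otherwise it is the sequence of tags of the level-$(k+1)$ intervals that end before $I$ begins.
- The *tag* is the pair consisting of the key and the hash of the record. To hash, read the record as the coefficients of a polynomial over $\mathbb F_{2^{b_k}}$ and evaluate it at the key.

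The record of $I$ is determined by the message and the seeds up to that of the first chunk of $I$. It has at most $2^{k+10}$ coefficients if $k<k^*$, and at most $n$ if $k=k^*$.

The *color* of a path is the sequence of its $128$ level-$0$ tags, so there are $K$ colors. The tail repeats the codeword for this color in the simplex code of length $K-1$ and distance $K/2$, with any leftover positions constant. Tails of different colors are at distance at least
$$\big(\tfrac12+\tfrac1{2K}\big)\alpha n-O(1).\tag{10}$$

### B. The decoder

For a path $w$, put $e_j(w)=d_H(\mathbf x_j(w),\mathbf y_j)/\ell$ and $f_j(w)=1-H(e_j(w))$. Note that $f_j(w)\le1-\hat H(\mathbf x_j(w)\mid\mathbf y_j)$.

Let $t(w)$ be the first $j$ with $\ell\sum_{i\le j}f_i(w)\ge(R+g)n$, or $N+1$ if there is none. Define $t^+(w)$ in the same way with $\sigma$ in place of $g$.

A chunk $j$ of the hashing period *shows* $w$ if $j\ge t^+(w)$ and $e_j(w)\le3/8$. The path $w$ is *exposed* if at least $\theta N/8$ chunks show it.

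Bob *rejects* $w$ if some path $w'$ with a different message satisfies one of the following.

- **(R1)** $d_H(\mathbf x_j(w),\mathbf x_j(w'))<(1/2-g)\ell$ for some $j>t(w')$.
- **(R2)** $w'$ is exposed and has the same color as $w$.

He outputs the message of any unrejected path whose codeword is within distance $(p+g)n$ of $y$. The next two claims prove the theorem.

**Claim 11.** *Alice's path is rejected with probability at most $\varepsilon/2+o(1)$.*

*Proof.* If $j>t(w')$, the message of $w'$ lies in $\Lambda^g_{j-1}(y)$. So (R1) has probability $o(1)$ by Claim 9.

For (R2), call a level-$k$ interval *dense* for $w'$ if at least a $2^{-k-5}$ fraction of its chunks show $w'$. A *rival* for $I$ is the record at $I$ of any path for which $I$ is dense.

By Lemma 8(a) and (c), chunk $j$ shows at most $32B$ distinct tuples $(u,s_1,\dots,s_j)$. For $j\in I$, each such tuple determines the record at $I$. Double counting shows that $I$ has at most $2^{k+10}B$ rivals.

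The rivals are determined by $y$ up to the end of $I$. Since Calvin is causal, Alice's key for $I$ is independent of the rivals and of her own record. Say that a *collision* occurs if, for some $I$, a rival different from her record has the same hash under her key. Counting roots of polynomials, the probability of a collision is at most
$$\sum_{k<k^*}2^{k+7}\cdot2^{k+10}B\cdot2^{k+10}2^{-b_k}+O(N^2n2^{-b_{k^*}})\le2^{28-b_0}B+o(1)\le\varepsilon/2+o(1).$$
Here we used $b_k\ge b_0+4k$ and $b_{k^*}\ge4\log n$.

Assume there is no collision, and let $w'$ be an exposed path with a message different from Alice's. Let $E$ be the set of chunks that show $w'$ and lie in a dense interval at every level. Then
$$|E|\ge\theta N\Big(\tfrac18-\sum_{k\ge0}2^{-k-5}\Big)=\theta N/16 .$$

Let $I_{k^*}$ be the first level-$k^*$ interval that meets $E$. For $k<k^*$, let $I_k$ be the first level-$k$ interval that meets $E$ and begins after $I_{k+1}$ ends. Each step passes over at most two level-$k$ intervals' worth of elements of $E$. All steps together pass over at most $\theta N\sum_k2^{-k-6}\le\theta N/32$ elements. So all the intervals $I_k$ exist, and each is dense for $w'$.

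The records of $w'$ and $w^*$ at $I_{k^*}$ differ, because their messages differ. If their records at $I_k$ differ, so do their tags: either the keys differ, or the keys agree and the absence of a collision makes the hashes differ. For $k>0$, that tag is part of the record at $I_{k-1}$. By induction the tags at $I_0$ differ, and hence so do the colors. Thus (R2) does not occur. ∎

**Claim 12.** *For large $n$ and every $y$, all unrejected paths within distance $(p+g)n$ of $y$ have the same message.*

*Proof.* Suppose that $w,w'$ are two such paths with different messages, and that $t(w')\le t(w)$. Define
$$\phi_j(w)=e_j(w)+\mu f_j(w)\mathbf 1[j<t(w)].$$
Let the *score* of $w$ be $\ell\sum_j\phi_j(w)$ plus its distance to $y$ on the tail. Each score is at most
$$(p+g)n+\mu(C+2g)n\le(\tfrac14+2g)n,$$
so the two scores sum to at most $(1/2+4g)n$.

For every $j\ne t(w')$ we have
$$\phi_j(w)+\phi_j(w')\ge\tfrac12-g.\tag{11}$$
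For $j<t(w')$ this follows from (2). For $j>t(w')$ it follows from the triangle inequality, since (R1) does not reject $w$.

Suppose first that the colors differ. By (10) and (11), the scores sum to at least
$$\Big(\frac12-g+\frac\alpha{2K}\Big)n-o(n)=\Big(\frac12+5g\Big)n-o(n),$$
a contradiction.

Now suppose that the colors agree. By (R2), neither path is exposed. We show that the total slack in (11), summed over chunks, is at least $\Delta N$.

*Case 1: $t(w')>(1-\theta)N$.* For both paths, the average of $f_j$ over the first $(1-\theta)N$ chunks is at most $f_0$, by the choice of $\alpha$. Jensen's inequality and (9) show that the average of $\phi_j$ there is at least $1/4+\Delta$. The slack is at least $2\Delta(1-\theta)N\ge\Delta N$.

*Case 2: $t(w')\le(1-\theta)N$.* A chunk with $e_j\le3/8$ has $f_j>1/22$. So for either path, at most $22\sigma n/\ell\le\theta N/16$ such chunks lie strictly between its times $t$ and $t^+$. Since the path is not exposed, at most $3\theta N/16$ chunks of the hashing period come after its time $t$ and have $e_j\le3/8$.

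Hence, on all but $3\theta N/8+1$ chunks of the hashing period, $\phi_j(w')\ge3/8$ and $\phi_j(w)\ge1/4$. For the second inequality we use (2) when $j<t(w)$. At least $\theta N/2$ chunks therefore have slack at least $1/8$, and the total is at least $\theta N/16\ge\Delta N$.

In both cases, since $\Delta\ge2\alpha$ and $\alpha\le1/4$, the scores sum to at least
$$(\tfrac12-g+\Delta)(1-\alpha)n-o(n)\ge(\tfrac12-g+\alpha)n-o(n).$$
This exceeds $(1/2+4g)n$, a contradiction. ∎

## VI. Concluding remarks

Against a causal adversary, the capacity has a closed form for every list size. With a small linear look-ahead, these capacities also determine the optimal success probability of unique decoding. Without look-ahead they do not, because Alice can keep creating distinctions between codewords that Calvin cannot match in time.

Two questions remain open here. Theorem 3 shows that the causal capacity at error probability $\varepsilon$ exceeds $C_1(p)$, but it does not determine that capacity, and we have not tried to optimize the exponent. Theorem 2 is exact only for small look-ahead; the case $\lambda=1$ contains the classical rate–distance problem. All our codes are existential.

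## Appendix: Proof of Lemma 4

Put $a=1-2\rho$, $a_m=\mathbb E|S_m|/m$ and $D(v)=1-H\big(\frac{1-v}2\big)$. By (1), $a\ge a_m$. By (2),
$$v-2\mu D(v)\le a\qquad(|v|\le1).\tag{12}$$
Let $Z=(X_1,\dots,X_\kappa)$ and $r=m-\kappa$. Inequality (5) is equivalent to
$$\sum_{i=1}^m\mathbb E[X_iY]-2\mu\sum_{i>\kappa}\big(1-H(X_i\mid Y,Z)\big)\le ma.\tag{13}$$

Condition on $Z=z$, let $\beta=\mathbb E[Y\mid z]$, and fix $i>\kappa$. We claim that $X_i$ contributes at most $a(1-\beta^2)$ to the left side of (13). By (4), $X_i$ is uniform given $z$, so the claim is immediate if $|\beta|=1$. Otherwise there is $v\in[-1,1]$ with
$$\mathbb E[X_i\mid Y=1,z]=v(1-\beta),\qquad\mathbb E[X_i\mid Y=-1,z]=-v(1+\beta).$$
Then $\mathbb E[X_iY\mid z]=v(1-\beta^2)$, and
$$1-H(X_i\mid Y,Z=z)=\tfrac{1+\beta}2D(v(1-\beta))+\tfrac{1-\beta}2D(v(1+\beta))\ge(1-\beta^2)D(v).$$
The inequality holds term by term in the power series of $D$. That series has positive coefficients on the powers $v^{2j}$, $j\ge1$, and $(1-\beta)^{2j-1}+(1+\beta)^{2j-1}\ge2$. Now (12) gives the claim.

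The coordinates of $Z$ are independent fair signs. It therefore suffices to show that
$$\mathbb E\max_{|\beta|\le1}\big[\beta S_\kappa+ra(1-\beta^2)\big]\le ma.\tag{14}$$
Increasing $a$ raises the left side no faster than the right, so we may take $a=a_m$. For $r=0$, (14) is an equality.

Let $r\ge1$ and $A=ra_m$, and let $W$ be an independent uniform variable on $[-1,1]$. For every real $s$,
$$\max_{|\beta|\le1}\big[\beta s+A(1-\beta^2)\big]=\mathbb E|s+2AW|,\tag{15}$$
since both sides equal $A+s^2/(4A)$ for $|s|\le2A$, and $|s|$ otherwise.

Let $T=S_{r-1}+W$, independent of $S_\kappa$. We check that $\mathbb E|T|\ge A$. If $r$ is even, then
$$\mathbb E|T|=\mathbb E|S_{r-1}|=r\pi_{r/2}\ge ra_m.$$
If $r=2j+1$, then $m\ge2j+2$ because $m$ is even, and
$$\mathbb E|T|=\big(2j+\tfrac12\big)\pi_j\ge\frac{(2j+1)^2}{2j+2}\pi_j=r\pi_{j+1}\ge ra_m .$$

The density of $T$ is even and nonincreasing on $[0,\infty)$, so it is a mixture of centered uniform densities. That is, $T$ has the law of $QW$ for some $Q\ge0$ independent of $W$, with $\mathbb EQ=2\mathbb E|T|\ge2A$. The function $v\mapsto\mathbb E|s+vW|$ is even and convex. Jensen's inequality therefore gives $\mathbb E|s+2AW|\le\mathbb E|s+T|$.

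By (15), the left side of (14) is at most
$$\mathbb E|S_\kappa+T|=\mathbb E|S_{m-1}+W|=\mathbb E|S_{m-1}|=\mathbb E|S_m|=ma_m,$$
where the middle two equalities use that $m-1$ is odd. ∎
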